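\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{tm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\pv}{\mathrm{pv}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Ff}{\mathcal{F}}
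\newcommand{\Ee}{\mathcal{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}
\title{An uncountable antichain of premice in $L[x]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $L[x]$ has no ordinal definable directed system of countable premice of the kind
used in $\HOD$ analyses. Assume sufficient large cardinals, and let $x$ be any real.
Let $A\sub\HC^{L[x]}$ be ordinal definable in $L[x]$, and suppose that $A$ contains some
non-dropping iterate of $M_1$, cut off at its Woodin cardinal. Then $A$ contains
$\om_1^{L[x]}$ many premice, no two of which have a common pseudo-iterate with Woodin cardinal
below $\om_1^{L[x]}$. A version of this holds when the premice in $A$ merely have the
theory of $M_1$. This strengthens a theorem of Schlutzenberg, which gives one long
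pseudo-comparison, for a cone of $x$, when $A$ contains $M_1$ itself.
\end{abstract}

\section{Introduction}

A recurring aim of descriptive inner model theory is to identify the $\HOD$ of a model rich in
determinacy as a mouse together with part of its iteration strategy. The method, due to Steel and
Woodin, is to find an ordinal definable directed system of countable premice and to take its direct
limit; see \cite{outline}, \cite{hod}. Under large cardinal hypotheses this works for
$L(\mathbb{R})$. It also works for $L[x,G]$, where $x$ has high enough Turing degree and $G$ is
generic for the Levy collapse of the least inaccessible of $L[x]$. There the limit is an iterate of
$M_1$, the least proper class mouse with a Woodin cardinal. Woodin has conjectured that
$\HOD^{L[x]}$ has a similar description \cite[8.23]{lcfd}. To our knowledge this remains open.

Two kinds of system have been examined in $L[x]$. One admits iterates of $M_1$ with Woodin
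cardinal at most $\om_1^{L[x]}$. It is directed, but Steel showed that its limit does not give
$\HOD^{L[x]}$; in fact the Woodin cardinal of the limit is $\om_3^{L[x]}$ (see \cite{mantles}).
The other admits only premice which are countable in $L[x]$. Here Schlutzenberg \cite{long}
found an obstacle. For a cone of $x$, any $\OD^{L[x]}$ family of such premice containing $M_1$
also contains a premouse whose pseudo-comparison with $M_1$ takes $\om_1^{L[x]}$ stages.
This leaves two ways out. A system might omit $M_1$ and keep only some of its iterates, or it
might be directed without being closed under pseudo-comparison.

In this note we close both, and we do so for every real $x$.

\medskip
We first fix terminology, following \cite{long} and \cite[\S3]{hod}. For background see
\cite{outline} and \cite{fsit}. A premouse $P$ is \emph{pre-$M_1$-like} if it is a $1$-small
proper class with a Woodin cardinal $\delta^P$. A normal tree $\Tt$ on $P$ of limit length is
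\emph{maximal} if $\delta(\Tt)$ is Woodin in $L[M(\Tt)]$, and \emph{short} otherwise.
A \emph{pseudo-normal iterate} of $P$ is either the last model of a normal tree on $P$ whose main
branch does not drop, or $L[M(\Tt)]$ for a maximal $\Tt$. A \emph{pseudo-iterate} is the result
of finitely many such steps. We call $P$ \emph{normally short-tree-iterable} if its short trees
have cofinal wellfounded branches and illfounded models never appear at successor stages. When
$P|\delta^P\in\HC^{L[x]}$, this property is absolute between $V$ and $L[x]$. The
\emph{pseudo-comparison} of two such premice is their comparison by least disagreement, halted if a
tree becomes maximal. It is computed in $L[x]$, lasts at most $\om_1^{L[x]}$ stages, and yields a
common pseudo-normal iterate.

\medskip
The systems $\Ff$ in question have nodes $(P,s)$, where $P$ is as above, $P|\delta^P\in\HC^{L[x]}$,
and $s$ is a finite set of ordinals. The relation $(P,s)\leq_\Ff(Q,t)$ implies that $Q$ is a
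pseudo-iterate of $P$. We show that if $\Ff$ is $\OD^{L[x]}$ and involves even one iterate of $M_1$,
then $\Ff$ is not directed. In the language of \cite[\S2]{mantles}, no pretty good set of premice
countable in $L[x]$ is $\OD^{L[x]}$. We also exclude systems involving no iterate of $M_1$,
provided that their premice have the theory of $M_1$ and that they carry the usual embeddings.

The starting point is the main idea of \cite{long}: mutually generic reals for the extender algebra
give premice which iterate to a common model without sharing an extender. In \S\ref{sec:comp} we
use full normalization \cite{fullnorm} to show that such premice have no small common iterate of any
kind. (Comparison of two iterates of a single mouse is analyzed by normalization in
\cite[\S8]{fullnorm}. Our two premice need not have a common ancestor.) In \S\ref{sec:perfect} we
produce a perfect set of such premice, with a Cohen real picking out $M_1$.

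The main difficulty is that a given premouse $N$ may carry too much information to be placed in one
factor of a product. For example, no proper ground of $L[M_1^\#]$ contains $M_1|\delta^{M_1}$.
So we go \emph{below} $N$. By the coding of \S\ref{sec:coding}, the whole configuration is made
$\Pi^1_2$. In \S\ref{sec:reflection} we reflect it, obtaining a premouse $S$ of which $N$ is in
effect an iterate, and to which the forcing argument applies.

\section{The theorem}

A \emph{candidate} is a premouse $N=P|\delta^P$ with $P$ pre-$M_1$-like; then $P=L[N]$.
We apply the terminology above to $N$ as well as to $L[N]$. In particular, $N$ is an
\emph{iterate of $M_1$} if $L[N]$ is a non-dropping iterate of $M_1$. Write
$M_1^-=M_1|\delta^{M_1}$. As in \cite{long}, let $A^x_{\varphi,\zeta}$ be the set of normally
short-tree-iterable candidates $N\in\HC^{L[x]}$ with $L[x]\sats\varphi(\zeta,N)$. Here $\varphi$ is a
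formula of set theory and $\zeta\in\OR$, so this set is $\OD^{L[x]}$.

For a passive premouse $S$, let $L_\eta[S]$ be the structure of height $\eta$ obtained by
constructing over $S$ without further extenders. Say $\eta$ is \emph{good} for $S$ if $\eta>\OR^S$
and $L_\eta[S]\sats\ZFC^-$. Write $S\hookrightarrow_\eta N$ if there are $\eta'$ and an elementary
$\pi:L_\eta[S]\to L_{\eta'}[N]$ with $\pi(S)=N$. For countable $S,N,\eta$ this is $\Sigma^1_2$
in the codes. With $x$ fixed, $S$ \emph{embeds locally} in $N$ if $S\hookrightarrow_\eta N$ for all
$\eta<\om_1^{L[x]}$ good for $S$.

\begin{tm*}
Assume that $M_1^\#$ exists and is fully iterable, and that Turing determinacy holds for
$\boldsymbol{\Pi}^1_2$ sets. There is a sentence $\sigma$, true in $M_1$, with the following
property. Let $x$ be any real and $\kappa=\om_1^{L[x]}$. Let $N\in A^x_{\varphi,\zeta}$ with
$L[N]\sats\sigma$. Then there is $B\in L[x]$, of cardinality $\kappa$ in $L[x]$, such that
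$N\in B\sub A^x_{\varphi,\zeta}$ and for all distinct $R,R'\in B$:
\begin{enumerate}
\item[\textup{(a)}] If $N$ is an iterate of $M_1$, then every common pseudo-iterate of $L[R]$ and
$L[R']$ has Woodin cardinal $\geq\kappa$. In particular, the pseudo-comparison of $L[R]$ with
$L[R']$ has length $\kappa$.
\item[\textup{(b)}] In any case, $R$ and $R'$ have no common pseudo-iterate $W\in\HC^{L[x]}$ such
that $L[W]\sats\sigma$ and $R$ embeds locally in $W$.
\end{enumerate}
\end{tm*}

The theorem of \cite{long} follows by taking $R=N=M_1^-$ in (a). The size of $B$ is optimal, since
$\HC^{L[x]}$ has cardinality $\kappa$ in $L[x]$.

\begin{cor*}
Under the same hypotheses, let $x$ be a real and $\Ff$ an $\OD^{L[x]}$ system as in the
introduction. Then $\Ff$ is not directed in either of the following cases.
\begin{enumerate}
\item[\textup{(i)}] The premouse of some node is an iterate of $M_1$.
\item[\textup{(ii)}] The premice of $\Ff$ satisfy $\sigma$, and some node $(P,s)$ has
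$\max(s)\geq\om_1^{L[x]}$. Moreover, for each such node and each $(Q,t)\geq_\Ff(P,s)$, some generic
extension contains an elementary map $P|\max(s)\to Q|\max(s)$ sending $\delta^P$ to $\delta^Q$.
\end{enumerate}
\end{cor*}
\begin{proof}
In case (i), apply (a) to the set of premice of $\Ff$. In case (ii), apply (b) to the set of premice
of nodes with $\max(s)\geq\om_1^{L[x]}$. Restrictions of the given maps yield local embeddings, by
Shoenfield absoluteness.
\end{proof}

The maps in (ii) are those supplied by the usual requirement of $s$-iterability.

We assume the hypotheses of the theorem from now on. They imply that every set has a sharp, so all
generic filters used below for forcings countable in $V$ can be found in $V$. Complexity statements
about countable structures refer to their codes.

\section{The comparison}\label{sec:comp}

Premice are $1$-small with Mitchell--Steel indexing, and trees are normal. The \emph{exits} of a tree
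$\Tt$ are the premice $\ex^\Tt_\alpha=M^\Tt_\alpha|\lh(E^\Tt_\alpha)$. For active $P$, we write
$P^\pv$ for its passive part and, if $P$ is type 3, $P^\sq$ for its squash.
A \emph{$\ZFC$-premouse} is a passive set premouse satisfying $\ZFC$ and having unboundedly many
active levels. Every candidate is one.

The \emph{Q-structure} for a passive premouse $Y$ is the least level of the $J$-hierarchy over $Y$,
if any, which projects below $\OR^Y$ or defines a counterexample to the Woodinness of $\OR^Y$.
A candidate has none. We use the following standard facts.
\begin{enumerate}
\item[(Q1)] If $Y\pins Z$ and $Z$ has an active level above $\OR^Y$, then $Y$ has a Q-structure, and
it is a proper segment of $Z$. This is by $1$-smallness.
\item[(Q2)] Suppose $Y\ins Z$ and $Z$ is unsound, as it is at the end of a dropping branch. Then
$Y$ is not a candidate, and if $Y$ has a sound Q-structure, it is a proper segment of $Z$.
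(By (Q1) we may assume $Z$ is a level of the $J$-hierarchy over $Y$.)
\item[(Q3)] At most one cofinal branch $b$ of $\Tt$ has the Q-structure for $M(\Tt)$ as a proper
segment of the wellfounded part of $M^\Tt_b$. This is the Martin--Steel uniqueness theorem;
see \cite[\S6]{outline}.
\end{enumerate}

A $\ZFC$-premouse $K$ is a \emph{cut} of $R$, at degree $n$, if $K=R|\theta$ for an $R$-cardinal
$\theta\leq\rho_n^R$. Then a tree $\Uu$ on $K$ induces a putative $n$-maximal tree $\Uu^+$ on $R$ with
the same extenders and tree order, because the two ultrapowers use the same functions into proper
segments of $K$. Where $\Uu$ has not dropped, its models are cuts of those of $\Uu^+$ and the
iteration maps agree. Elsewhere the models are equal. Also, if $b$ is a cofinal wellfounded branch of
$\Tt$ and $M(\Tt)\pins M^\Tt_b$ is a $\ZFC$-premouse, then $M(\Tt)$ is a cut of $M^\Tt_b$ at the
degree of $b$.

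A tree $\Tt$ is \emph{guided} if for each limit $\lambda<\lh(\Tt)$, the Q-structure for
$M(\Tt\rest\lambda)$ is a proper segment of $M^\Tt_\lambda$. By (Q1) this is automatic when
$\lambda+1<\lh(\Tt)$. An extender $E$ on the sequence of $R$ is \emph{nice} if it is total and
$\nu(E)$ is inaccessible in $R$. A tree is \emph{nice} if it is guided and each $E^\Tt_\alpha$ is nice
in $M^\Tt_\alpha$. A nice tree has no drops, and its exits are type 3.

\begin{dfn}
Let $N$ be a countable $\ZFC$-premouse and $P$ a countable active premouse. Say $N$ \emph{offers} $P$
if there is a guided tree on $N$, using only extenders of length $<\OR^P$, whose last model has $P$ as
an initial segment. Let $\Ee(N)$ be the set of premice which $N$ offers.
\end{dfn}

\begin{lem}\label{lem:complexity}
Let $N,K$ be countable $\ZFC$-premice.
\begin{enumerate}
\item[\textup{(a)}] $N$ offers at most one $P$ with given $P^\pv$, and does so by a unique tree.
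There is at most one guided tree $\Tt$ on $N$ of limit length with $M(\Tt)=K$.
\item[\textup{(b)}] When they exist, these trees have codes which are $\Delta^1_1$ in any real coding
$N$ and $P$, respectively $N$ and $K$. Hence ``$P\in\Ee(N)$'' is $\Pi^1_1$, and
``$\Ee(K)\sub\Ee(N)$'' is $\Pi^1_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be $P^\pv$ or $K$. Each extender of the tree must be the one at the least disagreement
between the current model and $Y$. At each limit stage the Q-structure is a proper segment of $Y$ by
(Q1), and it determines the branch by (Q3). This gives (a).

Consider the set of lengths of the extenders, together with the tree order. The same induction
shows that this is the only solution to a $\Sigma^1_1$ condition, namely that it arises from a system
of structures, not required to be wellfounded, obeying these rules. So it is $\Delta^1_1$, and the tree
has a $\Delta^1_1$ code. Finally, $\Pi^1_1$ is closed under quantification over $\Delta^1_1$ reals.
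\end{proof}

Let $\Sigma$ be the unique normal iteration strategy for $M_1$. We need the following results of
Steel and Schlutzenberg.

\begin{fact}[Full normalization \cite{fullnorm}]\label{fact:norm}
$\Sigma$ extends to a strategy $\Sigma^*$ for stacks such that:
\begin{enumerate}
\item[\textup{(a)}] The last model of a finite stack of countable trees via $\Sigma^*$ is the last
model of a countable normal tree $\Xx$ via $\Sigma$.
\item[\textup{(b)}] Suppose the stack is $(\Tt,\Uu)$ and $\Tt$ has no drops. Let $P$ be an exit of
$\Xx$ with $\OR^P>\lh(E^\Uu_\xi)$ for all $\xi$. Then the main branch of $\Uu$ does not drop, and
$P=\Ult_0(\ex^\Tt_\beta,\vec F)$ for some $\beta$, where $\vec F$ is the sequence of extenders used
along that branch.
\end{enumerate}
\end{fact}

Part (a) is \cite[Theorem 1.1]{fullnorm}. Part (b) records how $\Xx$ is built in its proof:
$\Xx$ is a minimal inflation of $\Tt$ with factor tree $\Uu$. Each extender of $\Xx$ is either
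$\Tt$-inflationary or $\Tt$-copying. The inflationary extenders are exactly those of $\Uu$.
A copying extender which comes after just the $E^\Uu_\zeta$ with $\zeta<\xi$ occurs only if
$[0,\xi]_\Uu$ does not drop. Its exit is the degree $0$ ultrapower of an exit of $\Tt$ by the extenders
used along $[0,\xi]_\Uu$.

We must apply these facts to premice which are not iterates of $M_1$, so we extract a $\Pi^1_2$
consequence. Say $K$ is a \emph{descendant} of $N$ if there are $\ZFC$-premice
$N=K_0,\ldots,K_n=K$ with the following property. Each $K_{i+1}$ is either the last model of a guided
tree on $K_i$ whose main branch does not drop, or is $M(\Tt)$ for a guided tree $\Tt$ on $K_i$ of limit
length. Every pseudo-iterate of a candidate is a descendant of it. If $N$ and $K$ are countable, then
by taking a hull we may assume that all the trees are countable.

\begin{dfn}
A countable candidate $S$ is \emph{normalizing} if the following hold.
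\begin{enumerate}
\item[(N1)] $\Ee(K)\sub\Ee(S)$ for every countable descendant $K$ of $S$.
\item[(N2)] Let $\Tt$ be a countable nice tree on $S$ of limit length, such that $K=M(\Tt)$ is a
$\ZFC$-premouse. Let $\Uu$ be a countable guided tree on $K$ with last model $Z$. Let $P\in\Ee(S)$,
with $P^\pv\ins Z$ and $\lh(E^\Uu_\xi)<\OR^P$ for all $\xi$. Then the main branch of $\Uu$ does not
drop, $P$ is type 3, and for some $\beta$ the map
\[ i^\Uu\rest(K|\nu(E^\Tt_\beta)):(\ex^\Tt_\beta)^\sq\to P^\sq \]
is cofinal and $\Sigma_0$-elementary.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:normalizing}
Being a normalizing candidate is $\Pi^1_2$, and $M_1^-$ is normalizing.
\end{lem}
\begin{proof}
Being a candidate is $\Pi^1_2$, and so are (N1) and (N2), by Lemma \ref{lem:complexity}.

Suppose $K$ is a cut of the last model $R$ of a finite stack via $\Sigma^*$, and $\Uu$ is a guided
tree on $K$. Then $\Uu^+$ is via $\Sigma^*$. For at a limit stage, the model given by $\Sigma^*$ is a
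proper class or is unsound. By (Q1) and (Q2) it has the Q-structure as a proper segment, so the branches
agree by (Q3). If $\Uu$ has limit length, we can extend $\Uu^+$ by the branch that $\Sigma^*$ chooses.
It follows by induction that every countable descendant of $M_1^-$ is a cut of such an $R$.

For (N1), let $K$ be such a descendant, offering $P$ via $\Uu$. By Fact \ref{fact:norm}(a), $P$ is a
segment of the last model of a normal tree $\Xx$ on $M_1$. Since $P$ is active, $\Xx$ uses no extender
of length $\OR^P$. So $M_1^-$ offers $P$, via the part of $\Xx$ which uses the extenders of length
$<\OR^P$.

For (N2), let $b=\Sigma(\Tt)$, let $\Uu^+$ be the induced tree on $M^\Tt_b$, and let $\Xx$ be the
normalization of $(\Tt^\frown b,\Uu^+)$. Its last model has $P^\pv$ as a segment. By the proof of
Lemma \ref{lem:complexity}(a), the tree by which $M_1^-$ offers $P$ is an initial segment of $\Xx$,
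and $P$ is the next exit of $\Xx$. So Fact \ref{fact:norm}(b) gives
$P=\Ult_0(\ex^\Tt_\beta,\vec F)$. The squash of $\ex^\Tt_\beta$ has universe $K|\nu$, where
$\nu=\nu(E^\Tt_\beta)$ is inaccessible in $K$. Hence the ultrapower map is $i^\Uu\rest(K|\nu)$.
\end{proof}

Let $K$ be a countable $\ZFC$-premouse and $W$ a countable candidate. The \emph{iteration of $K$
towards $W$} is the guided tree $\Uu$ built as follows. If $M^\Uu_\xi$ and $W$ have a least
disagreement, and $W$ is passive there, we use the extender of $M^\Uu_\xi$ at that index. Otherwise we
stop. At a limit stage we look for a proper segment of $W$ which is the Q-structure for the common part,
and take the branch it determines as in (Q3). Say $K$ \emph{breaks down against} $W$ if this process
reaches an illfounded model, or a limit stage with no such Q-structure or no such branch. This relation
is $\Sigma^1_2$.

\begin{lem}\label{lem:key}
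Let $S,S'$ be normalizing. Let $\Tt,\Tt'$ be nice trees on $S,S'$ with no exit in common, such that
$K=M(\Tt)=M(\Tt')$ is a countable $\ZFC$-premouse. Let $W$ be a candidate with $\OR^W<\OR^K$ and
$\Ee(W)\sub\Ee(S)\cap\Ee(S')$. Then $K$ breaks down against $W$.
\end{lem}
\begin{proof}
Suppose not. The extenders used have increasing lengths below $\OR^W$, so the iteration $\Uu$ of $K$
towards $W$ stops, with a last model $Z$. Either $Z$ is unsound, or $Z$ is a $\ZFC$-premouse of height
$\geq\OR^K>\OR^W$. So $Z\ins W$ is impossible, and by (Q1) and (Q2), so is $W\ins Z$.
Let $\lambda$ index the least disagreement. Since $W$ has no largest cardinal, $\lambda<\OR^W$.
Since we stopped, $P=W|\lambda$ is active. All extenders of $\Uu$ have length $<\lambda$, and
$P\in\Ee(W)\sub\Ee(S)\cap\Ee(S')$.

If $Z|\lambda$ is active, then $Z|\lambda\in\Ee(K)\sub\Ee(S)$ by (N1). Then $Z|\lambda=P$ by
Lemma \ref{lem:complexity}(a), a contradiction. So $P^\pv\ins Z$.

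Now apply (N2) to both $S$ and $S'$. We get $\beta,\beta'$ such that restrictions of the single map
$i^\Uu$ embed $(\ex^\Tt_\beta)^\sq$ and $(\ex^{\Tt'}_{\beta'})^\sq$ cofinally into $P^\sq$. By
cofinality, $\nu(E^\Tt_\beta)=\nu(E^{\Tt'}_{\beta'})$. So the two squashes have the same universe, and
each has as its extender the preimage under $i^\Uu$ of the extender of $P^\sq$. Therefore
$\ex^\Tt_\beta=\ex^{\Tt'}_{\beta'}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:nobreak}
Let $N$ be an iterate of $M_1$. Let $S$ be a $\ZFC$-premouse, $\eta<\om_1$ be good for $S$, and
$S\hookrightarrow_\eta N$. Let $\Tt$ be a guided tree on $S$ such that $K=M(\Tt)$ is a $\ZFC$-premouse.
Let $W$ be a candidate with $\OR^W<\OR^K<\eta$. Then $K$ does not break down against $W$.
\end{lem}
\begin{proof}
By copying, $L_\eta[S]$ has an iteration strategy $\Gamma$ for finite stacks of countable trees.
The tree induced by $\Tt$ on $L_\eta[S]$ is via $\Gamma$. For at a limit stage the Q-structure is sound
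and has height $<\OR^K<\eta$, while the model chosen by $\Gamma$ is unsound or has height $\geq\eta$.
So the Q-structure is a proper segment of that model, and (Q3) applies. Let $R$ be the last model given
by the branch $\Gamma$ chooses through the whole tree. Then $K$ is a cut of $R$.

We check inductively that the iteration $\Uu$ of $K$ towards $W$ induces a tree on $R$ via $\Gamma$.
This gives wellfoundedness at successor stages. At a limit stage $\lambda$, let $b$ be the branch chosen
by $\Gamma$, and let $Z$ be the corresponding model of the tree on $K$. Then $Z$ is wellfounded. It is
either unsound or a $\ZFC$-premouse of height $>\OR^W\geq\delta(\Uu\rest\lambda)$. By (Q1) and (Q2),
$M(\Uu\rest\lambda)\neq W$. So $M(\Uu\rest\lambda)\pins W$, and its Q-structure is a proper segment of
$W$, hence sound. By (Q1) and (Q2) again, it is a proper segment of $Z$. So $b$ is the required branch.
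\end{proof}

Call a countable candidate $W$ \emph{safe} if the conclusion of Lemma \ref{lem:nobreak} holds for
all $S,\eta,\Tt,K$ as there, with the hypothesis $S\hookrightarrow_\eta N$ replaced by
$S\hookrightarrow_\eta W$. This is a $\Pi^1_2$ condition on $W$. By the lemma, $M_1^-$ is safe.

\section{The coding}\label{sec:coding}

We will need to assert, by a $\Pi^1_2$ formula, that something happens at every $\xi<\om_1^{L[x]}$.
The next lemma arranges this. It uses almost disjoint coding \cite{js}, with Cohen generic codes as in
\cite{coding}. The idea of coding in order to obtain a $\Pi^1_2$ description goes back to David
\cite{david}.

\begin{lem}\label{lem:coding}
Let $\theta(v,\xi)$ be a $\Sigma^1_2$ property of a real $v$ and a countable ordinal $\xi$. There is a
$\Pi^1_2$ formula $\chi(u,v)$ such that:
\begin{enumerate}
\item[\textup{(a)}] If $\chi(u,v)$, then $\om_1^{L[u,v]}=\om_1^{L[v]}$, and $\theta(v,\xi)$ holds for
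all $\xi<\om_1^{L[v]}$.
\item[\textup{(b)}] If $\theta(v,\xi)$ holds for all $\xi<\om_1^{L[v]}$, then some forcing in $L[v]$
adds a real $u$ such that $\chi(u,v)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda=\om_1^{L[v]}$. For $\xi<\lambda$, recursively let $H_\xi$ be the least
$L_\mu[v]\sats\ZFC^-$ such that $\mu>\xi$ and $\langle r_\eta\rangle_{\eta<\xi}\in L_\mu[v]$. Let
$r_\xi\sub\om$ be the $L[v]$-least Cohen real over $H_\xi$. Any finitely many $r_\eta$ with
$\eta\geq\xi$ are mutually generic over $H_\xi$.

Let $t_\xi\sub\om$ code the theory of $(L_\gamma[v],\in,v,\xi)$, for the least $\gamma$ such that this
structure satisfies $\ZFC^-$ + ``$\xi$ is countable and $\theta(v,\xi)$''. By Shoenfield absoluteness,
$t_\xi$ exists iff $\theta(v,\xi)$. The structure is pointwise definable, by the minimality of $\gamma$.
So ``$t=t_\xi$'' is $\Pi^1_1$ in $t$, $v$ and a code for $\xi$.

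For $Y\sub\lambda$, let $\QQ_Y$ consist of the pairs $(s,I)$ with $s\in 2^{<\om}$ and $I\sub Y$ finite.
Put $(t,J)\leq(s,I)$ iff $s\sub t$, $I\sub J$, and $t(n)=0$ whenever $|s|\leq n<|t|$ and
$n\in\bigcup_{\eta\in I}r_\eta$. This forcing is $\sigma$-centered. For $u\sub\om$, identified with its
characteristic function, let
\begin{align*}
Y_u&=\{\eta<\lambda : u\cap r_\eta\text{ is finite}\},\\
G_u&=\{(s,I)\in\QQ_{Y_u} : s\text{ is an initial segment of }u,\text{ and }
u\cap r_\eta\sub|s|\text{ for all }\eta\in I\}.
\end{align*}
Then $G_u$ is a filter. Let $\chi(u,v)$ say that for every $\xi<\lambda$:
\begin{enumerate}
\item[(i)] $\{n : \om\cdot\xi+n\in Y_u\}=t_\xi$, and
\item[(ii)] if $Y_u\cap\xi\in H_\xi$, then $G_u$ meets every dense subset of $\QQ_{Y_u\cap\xi}$ which
belongs to $H_\xi$.
\end{enumerate}
Both clauses are $\Pi^1_1$ in $u$, $v$ and a code for a countable level of $L[v]$ in which $H_\xi$ and
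the relevant $r_\eta$ have been constructed. So $\chi$ is $\Pi^1_2$.

(a) By (i), each $\theta(v,\xi)$ holds, and $Y=Y_u$ is definable over $L_\lambda[v]$ from $v$. Let
$C\in L[v]$ be a maximal antichain of $\QQ_Y$. It is countable in $L[v]$, so there is $\xi<\lambda$ with
$C\in L_\xi[v]\prec L_\lambda[v]$. Then $Y\cap\xi$ and $\langle r_\eta\rangle_{\eta<\xi}$ are definable
over $L_\xi[v]$. So the conditions in $\QQ_{Y\cap\xi}$ lying below an element of $C$ form a dense set
belonging to $H_\xi$. By (ii), $G_u$ meets $C$. Thus $u$ lies in a ccc extension of $L[v]$.

(b) Let $Y=\{\om\cdot\xi+n : \xi<\lambda,\ n\in t_\xi\}$, and let $u$ be added by $\QQ_Y$. If
$\eta\notin I$, then $r_\eta\setminus\bigcup_{\eta'\in I}r_{\eta'}$ is infinite. So density arguments
give $Y_u=Y$, and the generic filter is contained in $G_u$. This gives (i).

For (ii), it suffices to show that each set $D$ mentioned there is predense in $\QQ_Y$. Consider
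$(s,I\cup I')\in\QQ_Y$, where $I\sub\xi$ and $I'\cap\xi=\emptyset$. Let
$\langle p_\eta\rangle_{\eta\in I'}$ be Cohen conditions of a common length $m\geq|s|$. Extend $s$ by
zeros to $s'$ of length $m$, choose $(t,J)\leq(s',I)$ in $D$, and extend each $p_\eta$ by zeros to length
$|t|$. The resulting conditions force that $t(n)=0$ whenever $|s|\leq n<|t|$ and
$n\in\bigcup_{\eta\in I'}\dot r_\eta$. This density argument takes place in $H_\xi$. So there is
$(t,J)\leq(s,I)$ in $D$ with that property for the actual $r_\eta$. Then $(t,J\cup I')$ extends both
$(t,J)$ and $(s,I\cup I')$.
\end{proof}

\section{The perfect set}\label{sec:perfect}

For pre-$M_1$-like $P$, let $\BB^P$ be Woodin's extender algebra at $\delta^P$ with $\om$ generators,
taking axioms only from nice extenders. In an iterate of $M_1$, the nice extenders witness Woodinness,
by the initial segment condition. This is all that the usual proofs of the following facts require.
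\begin{enumerate}
\item[(E1)] If $P$ is a non-dropping iterate of $M_1$, then every finite power of $\BB^P$ is
$\delta^P$-cc in $P$. This is essentially due to Hjorth; see \cite[Lemma 3.4]{farah}.
\item[(E2)] Let $z\geq_T M_1^\#$. The $z$-genericity iteration of $M_1$ has a last model $Q$ over
which $z$ is $\BB^Q$-generic, with $Q[z]=L[z]$ and $\delta^Q=\om_1^{L[z]}$. It has length $\delta^Q+1$.
Its restriction $\Tt$ to $\delta^Q$ is a nice tree in $L[z]$, with $M(\Tt)=Q|\delta^Q$.
See \cite[\S3]{hod} and \cite[\S2]{long}.
\end{enumerate}

Write $S(z)$ for the transitive structure, if any, coded by the even part of a real $z$. If $v$ codes
a continuous map $a\mapsto z_a$ from $2^\om$ to $2^\om$, write $S_a=S(z_a)$. A countable
$\ZFC$-premouse $K$ is a \emph{target} for $v$ if:
\begin{enumerate}
\item[--] for each $a\in2^\om$, $S_a$ is a $\ZFC$-premouse and there is a nice tree $\Tt_a$ on $S_a$ of
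limit length with $M(\Tt_a)=K$, and
\item[--] for $a\neq a'$, the trees $\Tt_a$ and $\Tt_{a'}$ have no exit in common.
\end{enumerate}
By Lemma \ref{lem:complexity}, this is $\Pi^1_1$. Let $\theta(v,\xi)$ be the $\Sigma^1_2$ statement that
$v$ has a target of height $>\xi$, and let $\chi$ be given by Lemma \ref{lem:coding}.

Let $\Psi(S,w)$ say that the real $w$ codes a triple $(v,u,c)$ such that:
\begin{enumerate}
\item[--] $v$ codes a continuous map as above, and every $S_a$ is a normalizing candidate,
\item[--] $\chi(u,v)$ holds, and
\item[--] $c$ is Cohen generic over $L[u,v]$, and $S_c=S$.
\end{enumerate}
Let $\Phi(S,d)$ say that for every real $y\geq_T d$ there is $w\equiv_T y$ with $\Psi(S,w)$.
The formula $\Psi$ is $\Pi^1_2$. So is $\Phi$, because the quantifier on $w$ ranges over indices of
Turing reductions.

\begin{lem}\label{lem:cone}
There is a real $d$ such that $\Phi(M_1^-,d)$.
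\end{lem}
\begin{proof}
By Turing determinacy for $\boldsymbol{\Pi}^1_2$ sets, it suffices to find, given a real $r$, some
$w\geq_T r$ with $\Psi(M_1^-,w)$. Choose $z\geq_T(r,M_1^\#)$ with $S(z)=M_1^-$. Let $Q$ be as in (E2),
and put $\delta=\delta^Q$ and $\BB=\BB^Q$. Let $\dot z$ name the generic real. By (E2),
Lemma \ref{lem:normalizing} and absoluteness, the filter given by $z$ contains a condition $p$ forcing:
\begin{quote}
$S(\dot z)$ is a normalizing candidate, and $\dot\Tt$ is a nice tree on it of length $\delta$, with
$M(\dot\Tt)=Q|\delta$,
\end{quote}
for a suitable name $\dot\Tt$.

In $Q$, let $\PP$ be the usual forcing adding a perfect set of mutually generic filters below $p$.
A condition is a function $f$ from $2^n$, for some $n=n_f$, to the nonzero elements of $\BB$ below $p$.
We put $f'\leq f$ iff $n_{f'}\geq n_f$ and $f'(s)\leq f(s\rest n_f)$ for all $s\in2^{n_{f'}}$.
By (E1), $\PP$ is $\delta$-cc.

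Let $\CC$ be Cohen forcing. The pairs $(f,s)$ with $|s|=n_f$ are dense in $\PP\times\CC$. On them, the
map $(f,s)\mapsto f(s)$ is a projection onto $\BB$ below $p$. So we can choose $(G,c)$ generic over $Q$
for $\PP\times\CC$, projecting to the filter given by $z$.

For each $a\in2^\om$ in $V$, let $G_a$ be the filter generated by $\{f(a\rest n_f) : f\in G\}$. Let
$D\in Q$ be dense open in $\BB\times\BB$, and let $k<\om$. Densely many $f$ have $n_f\geq k$ and
$(f(s),f(t))\in D$ for all distinct $s,t\in 2^{n_f}$. So $G_a\times G_{a'}$ is $Q$-generic whenever
$a\neq a'$. Let $z_a$ be the real given by $G_a$. The map $a\mapsto z_a$ is continuous, with code
\[ v=\{(s,t) : \text{for some }f\in G,\ s\in2^{n_f}\text{ and }f(s)\Vdash t\sub\dot z\}\in Q[G]. \]
We have $z_c=z$, so $S_c=M_1^-$. Since $p\in G_a$, each $S_a$ is normalizing in $Q[G_a]$, and hence
in $V$.

Let $\Tt_a=\dot\Tt^{G_a}$. We now use the argument of \cite{long}. Let $P$ be an exit of $\Tt_a$, of
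height $\lambda$. Then $P^\pv=Q|\lambda$ and $\lambda$ is a cardinal of $Q$. Since $P$ projects below
$\lambda$, we have $P\notin Q$. But $P$ is coded by a subset of $\lambda$, and for $a\neq a'$ the sets of
ordinals common to $Q[G_a]$ and $Q[G_{a'}]$ all lie in $Q$. So $\Tt_a$ and $\Tt_{a'}$ have no exit in
common.

Since $\BB$ is $\delta$-cc, $Q$ has a club of $\alpha<\delta$ such that $p$ forces
$\delta(\dot\Tt\rest\alpha)=\alpha$. We may take each such $\alpha$ to be a limit of active levels of $Q$.
As $\delta$ is Mahlo in $Q$, unboundedly many of them are inaccessible in $Q$. For these $\alpha$, the
trees $\Tt_a\rest\alpha$ witness that $Q|\alpha$ is a target for $v$. Since $\PP$ is $\delta$-cc,
$\om_1^{L[v]}\leq\delta$. Hence $\theta(v,\xi)$ holds for all $\xi<\om_1^{L[v]}$.

Finally, $c$ is Cohen generic over $L[v]$. Force over $L[v][c]$ with the forcing of
Lemma \ref{lem:coding}(b), which belongs to $L[v]$, obtaining $u$. Then $\chi(u,v)$ holds, and $c$ is
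Cohen generic over $L[u,v]$ by the product lemma. So $w=(v,u,c)$ satisfies $\Psi(M_1^-,w)$, and
$r\leq_T z\leq_T w$.
\end{proof}

\section{The reflection}\label{sec:reflection}

We can now define $\sigma$. It is the conjunction of the following statements about a pre-$M_1$-like
model, in which $\delta$ denotes its Woodin cardinal, $N$ its segment of height $\delta$, and $\BB$ its
extender algebra.
\begin{enumerate}
\item[($\sigma1$)] $\BB$ is $\delta$-cc.
\item[($\sigma2$)] $\Coll(\om,\delta)$ forces that $N$ is normalizing and safe.
\item[($\sigma3$)] Some condition in $\BB$ forces that the generic real codes a $\ZFC$-premouse $S$ and
a real $d$ such that, for every $\eta$ good for $S$, $\Coll(\om,\max(\eta,\delta))$ forces
\[ \Ee(N)\sub\Ee(S),\qquad \Phi(S,d),\qquad S\hookrightarrow_\eta N. \]
\end{enumerate}

\begin{lem}\label{lem:sigma}
$M_1\sats\sigma$.
\end{lem}
\begin{proof}
Clause ($\sigma1$) is (E1). Clause ($\sigma2$) follows from Lemmas \ref{lem:normalizing} and
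\ref{lem:nobreak} by Shoenfield absoluteness.

For ($\sigma3$), let $S=M_1^-$ and let $d$ be as in Lemma \ref{lem:cone}. Let $j:M_1\to P$ be a
countable iteration making a real $g$ which codes $(S,d)$ generic for $\BB^P$. Put $N=P|\delta^P$.
Then $\Ee(N)\sub\Ee(S)$ by (N1), and $\Phi(S,d)$ holds. Also, $j$ restricts to an elementary map
$L_\eta[S]\to L_{j(\eta)}[N]$. The three statements are $\Pi^1_2$ or $\Sigma^1_2$ once $\eta$ and
$\delta^P$ are countable. By Shoenfield absoluteness, they hold in the required collapse extensions of
$P[g]$. So $P$ satisfies ($\sigma3$), and by elementarity, so does $M_1$.
\end{proof}

\begin{proof}[Proof of the theorem]
Let $x,\kappa,\varphi,\zeta,N$ be given. Let $A$ be the set of $R\in A^x_{\varphi,\zeta}$ with
$L[R]\sats\sigma$. By ($\sigma2$) and absoluteness, every countable candidate $R$ with
$L[R]\sats\sigma$ is normalizing and safe.

By ($\sigma1$), every maximal antichain of $\BB^{L[N]}$ in $L[N]$ belongs to $N$, and $N$ is countable
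in $L[x]$. So $L[x]$ contains an $L[N]$-generic filter through a condition witnessing ($\sigma3$).
This gives $S\in\HC^{L[x]}$ and $d\in L[x]$. By Shoenfield absoluteness, $\Ee(N)\sub\Ee(S)$ and
$\Phi(S,d)$ hold, and $S$ embeds locally in $N$.

Apply $\Phi(S,d)$ to $y=(x,d)$. We get $w=(v,u,c)$ with $\Psi(S,w)$ and
\[ L[x]=L[w]=L[u,v][c]. \]
By Lemma \ref{lem:coding}(a), and since $c$ is Cohen generic, $\om_1^{L[v]}=\om_1^{L[u,v]}=\kappa$.
Moreover, $v$ has targets of arbitrarily large height below $\kappa$, since for $\xi<\kappa$ the
statement $\theta(v,\xi)$ holds in $L[v]$.

Let $D$ be the set of $\ZFC$-premice $S'\in\HC^{L[x]}$ for which there is $R\in A$ such that
\begin{equation}\label{eqn:above}
\Ee(R)\sub\Ee(S')\text{ and }S'\text{ embeds locally in }R.
\end{equation}
By absoluteness, $D$ is definable in $L[x]$ from $\zeta$. Also $S_c=S\in D$. So some $s\sub c$ forces,
over $L[u,v]$, that $S_{\dot c}$ satisfies the definition of $D$. Let
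\[ I=\{c+e : e\in2^\om\cap L[u,v]\text{ and }e(n)=0\text{ for all }n<|s|\}, \]
where addition is pointwise modulo $2$. Then $I$ has cardinality $\kappa$ in $L[x]$. Each $a\in I$ is
Cohen generic over $L[u,v]$, extends $s$, and satisfies $L[u,v][a]=L[x]$. Hence $S_a\in D$. Working in
$L[x]$, choose for each $a\in I$ some $N_a\in A$ satisfying (\ref{eqn:above}) with $S'=S_a$, taking
$N_c=N$. Let $B=\{N_a : a\in I\}$.

Let $a,a'\in I$ be distinct, and suppose that the candidate $W$ is a common pseudo-iterate of $N_a$ and
$N_{a'}$, with $\OR^W<\kappa$. Since $N_a$ is normalizing,
\[ \Ee(W)\sub\Ee(N_a)\sub\Ee(S_a), \]
and likewise for $a'$. Choose a target $K$ for $v$ with $\OR^W<\OR^K<\kappa$. Lemma \ref{lem:key},
applied to $S_a$ and $S_{a'}$, shows that
\begin{equation}\label{eqn:break}
K\text{ breaks down against }W.
\end{equation}

Suppose first that $W\in\HC^{L[x]}$, that $L[W]\sats\sigma$, and that $N_a$ embeds locally in $W$.
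Choose $\eta$ good for $S_a$ with $\OR^K<\eta<\kappa$. By absoluteness, $S_a\hookrightarrow_\eta N_a$ is
witnessed in $L[x]$ with some $\eta'<\kappa$, and $\eta'$ is good for $N_a$. Composing embeddings gives
$S_a\hookrightarrow_\eta W$. Since $K=M(\Tt_a)$ and $W$ is safe, this contradicts (\ref{eqn:break}).
This proves (b). It also shows that $N_a\neq N_{a'}$, since otherwise we could take $W=N_a$. So $B$ has
cardinality $\kappa$ in $L[x]$.

Suppose instead that $N$ is an iterate of $M_1$. Choose $\eta$ good for $S_c$ with
$\OR^K<\eta<\kappa$. Then $S_c\hookrightarrow_\eta N$, and $K=M(\Tt_c)$ because $K$ is a target. So
Lemma \ref{lem:nobreak} contradicts (\ref{eqn:break}). This proves the first assertion of (a).
A pseudo-comparison of length $<\kappa$ would produce a common pseudo-normal iterate with Woodin
cardinal $<\kappa$. So the pseudo-comparison has length exactly $\kappa$.
\end{proof}

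The members of $B$ other than $N$ are not claimed to be iterates of $M_1$. So the argument does not
decide whether the true iterates of $M_1$ which are countable in $L[x]$ form a directed set, although
it shows that they cannot lie in an $\OD^{L[x]}$ directed family of such premice. Nor does it decide
Woodin's conjecture. It shows that the conjecture cannot be proved by means of a system of countable
premice as in the corollary.

\end{document}
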